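\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\iT}{\mathfrak{i}_T}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\meag}{\mathcal{M}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\fam}{\mathcal{K}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\zfc}{\mathrm{ZFC}}

\title[Small Maximal Independent Sets of Degrees]
{Uniform Coding and Small Maximal Independent Sets of Turing Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

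\begin{abstract}
Sacks asked whether every independent set of fewer than continuum many
Turing degrees can be enlarged. Groszek and Slaman forced a
counterexample. We prove in $\zfc$ that a maximal independent set of
size $\aleph_1$ exists whenever $\cof(\nul)=\aleph_1$. Under CH, one
such set stays maximal in every extension with the Laver property.
As a result we determine which cardinals of Cicho\'n's diagram are
provably lower bounds for the size of a maximal independent set: they
are $\cov(\meag)$, $\cov(\nul)$ and the two additivities. The proofs
rest on a coding theorem in which one generic real serves all the reals
captured by a slalom.
\end{abstract}

\maketitle

\section{Introduction}

By a real we mean an element of $2^\omega$. For a set $A$ of reals, let
$\langle A\rangle$ be the set of reals computable from the join of
finitely many members of $A$.

\begin{definition}
A set $A$ of reals is \emph{independent} iff
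$a\notin\langle A\setminus\{a\}\rangle$ for every $a\in A$.
Let $\iT$ be the least size of a maximal independent set.
\end{definition}

Sacks \cite{Sacks} asked whether an independent set of size less than
$\mathfrak c$ can always be enlarged, that is, whether
$\iT=\mathfrak c$. The following is known.
\begin{itemize}
\item[1)] We have $\cov(\meag),\cov(\nul)\le\iT$, where $\meag$ and
$\nul$ are the meager and null ideals
(Proposition~\ref{lower}). So Martin's Axiom gives a positive answer.
\item[2)] Groszek and Slaman \cite{GS} showed, using Sacks forcing,
that $\iT=\aleph_1$ is consistent with $\mathfrak c$ arbitrarily large.
\item[3)] Schilhan \cite{Schilhan} showed that in the iterated Sacks
and splitting extensions of $L$, every analytic hypergraph has a
$\mathbf\Delta^1_2$ maximal independent set. This applies to Turing
independence, but it bounds the complexity of the set and not its size.
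\end{itemize}

In the Sacks extensions of a model of CH, every cardinal of Cicho\'n's
diagram is $\aleph_1$. So 2) leaves open how the answer to Sacks's
question depends on those cardinals. Does a hypothesis on them alone
give a negative answer? Can a maximal independent set be smaller than
$\mathfrak d$, or even smaller than $\mathfrak b$? We know of no earlier
result on either question. The answer to both is yes.

\begin{theorem}\label{main}\leavevmode
\begin{itemize}
\item[1)] If $\cof(\nul)=\aleph_1$, then $\iT=\aleph_1$.
\item[2)] Assume CH. There is a maximal independent set that is still
maximal in every forcing extension with the Laver property.
\end{itemize}
\end{theorem}

Each part implies the Groszek--Slaman result in 2). The second part
applies to the Laver, Mathias and Miller models. It settles which
cardinals of the diagram are lower bounds for $\iT$
(Theorem~\ref{cichon}). We also show that $\iT$ can be any regular
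uncountable cardinal up to $\mathfrak c$ (Theorem~\ref{sizes}).

To state the coding theorem behind Theorem~\ref{main}, we need some
terms. In this paper a \emph{model} is a countable transitive model of
$\zfc^-+{}$``$\mathcal P(\omega)$ exists''. Here $\zfc^-$ omits Power
Set and includes Collection and the well-ordering principle. The
existence of models is provable in $\zfc$.

\begin{definition}
Let $h:\omega\to\omega$.
\begin{itemize}
\item An \emph{$h$-slalom} is a sequence $S=\langle S_n:n<\omega\rangle$,
where $S_n$ is a set of at most $n+1$ binary strings of length $h(n)$.
It \emph{captures} a real $x$ iff $x\res h(n)\in S_n$ for all $n$.
\item $h$ \emph{escapes} a model $M$ iff for every
$f\in\omega^\omega\cap M$ there is an $n$ with $f(n)<h(n)$.
\item An \emph{$h$-family} is a nonempty countable set of models,
directed under inclusion, each of which $h$ escapes.
\end{itemize}
\end{definition}

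The forcing $\PP$ in the next statement is defined in
Section~\ref{proofsec}.

\begin{theorem}[Uniform Coding]\label{coding}
Let $\fam$ be an $h$-family, and let $R$ be the set of reals in
$\bigcup\fam$. Let $S$ be any $h$-slalom and $c$ any real. Then there is
a real $g\notin R$, which is $\PP^M$-generic over every $M\in\fam$, such
that:
\begin{itemize}
\item[1)] $\fam\cup\{M[g]:M\in\fam\}$ is an $h$-family;
\item[2)] if $a,b\in R$ and $b\not\le_T a$, then $b\not\le_T a\oplus g$;
\item[3)] $c\le_T x\oplus g$ for every real $x\notin R$ captured by $S$,
whether $x$ is in $V$ or in an outer model of $V$.
\end{itemize}
\end{theorem}

The poset $\PP$ is a simplified form of Kumabe--Slaman forcing, and we
take from Shore and Slaman \cite{SS} the use of compactness to analyze
it. The construction alternates coding steps with steps that meet dense
sets while writing nothing that $x$ can read. For one real $x$ this is
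the method of \cite{SS} and, over countable transitive models, of
Friedman and Hathaway \cite{FH}. The proof that $h$ keeps escaping
follows Miller's proof \cite{Miller} that eventually different forcing
adds no dominating real.

Two things are new. First, $g$ serves a whole closed set of reals, which
may be perfect and may have a dense subset in $R$. Second, the same $h$
works after $g$ has been added. This lets us repeat the construction
$\omega_1$ times with a list of slaloms fixed in advance, so no guessing
principle is needed.

Sections~\ref{small}--\ref{amalg} contain the applications of
Theorem~\ref{coding}, and Section~\ref{proofsec} contains its proof.

\section{Maximal independent sets of size $\aleph_1$}\label{small}

\begin{theorem}\label{general}
Suppose $h$ escapes some model, and let
$\langle S^\alpha:\alpha<\omega_1\rangle$ be $h$-slaloms. Then there is
an independent set $A$ of size $\aleph_1$ with the following property.
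If $x\notin A$ is a real, in $V$ or in an outer model, and some
$S^\alpha$ captures $x$, then $A\cup\{x\}$ is not independent.
\end{theorem}

\begin{proof}
Let $M_0$ be a model that $h$ escapes, and let $c\in M_0$ be a
noncomputable real. We build increasing sequences of $h$-families
$\fam_\alpha$ and of independent sets $A_\alpha\subseteq R_\alpha$,
where $R_\alpha$ is the set of reals in $\bigcup\fam_\alpha$. Start with
$\fam_0=\{M_0\}$ and $A_0=\{c\}$, and take unions at limit stages.

At stage $\alpha$, apply Theorem~\ref{coding} to $\fam_\alpha$,
$S^\alpha$ and $c$ to get $g_\alpha$. Put
\[
\fam_{\alpha+1}=\fam_\alpha\cup\{M[g_\alpha]:M\in\fam_\alpha\}.
\]
As $\fam_\alpha$ is directed, $\langle A_\alpha\rangle\subseteq
R_\alpha$, so $g_\alpha\notin\langle A_\alpha\rangle$. Together with
clause 2) of Theorem~\ref{coding}, this shows that
$A_\alpha\cup\{g_\alpha\}$ is independent. Extend it to a set
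$A_{\alpha+1}$ that is maximal among the independent subsets of
$R_{\alpha+1}$.

The set $A=\bigcup_{\alpha<\omega_1}A_\alpha$ is independent and has
size $\aleph_1$. Let $x\notin A$ be captured by $S^\alpha$. If
$x\in R_\alpha$, then $A_{\alpha+1}\cup\{x\}$ is not independent, by the
choice of $A_{\alpha+1}$. If $x\notin R_\alpha$, then
$c\le_T x\oplus g_\alpha$, and $c$ is a member of $A$ different from $x$
and $g_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a model, and fix an $h$ that escapes it.

For 1), we use Bartoszy\'nski's theorem (see \cite[Section 5]{Blass}):
there is a family of $\cof(\nul)$ sequences
$\langle T_n:n<\omega\rangle$ with $|T_n|\le n$ such that every
$f\in\omega^\omega$ satisfies $f(n)\in T_n$ for almost all $n$, for some
sequence in the family. Regard the members of $T_n$ as strings, and
discard those whose length is not $h(n)$. Then add one string of length
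$h(n)$ to each of finitely many $T_n$, in all possible ways. This gives
$\aleph_1$ many $h$-slaloms that together capture every real. By
Theorem~\ref{general} there is a maximal independent set of size
$\aleph_1$. No countable set is maximal, by Proposition~\ref{lower}.

For 2), apply Theorem~\ref{general} to a list of all $h$-slaloms. It is
enough to see that in an extension with the Laver property, every real
$x$ is captured by an $h$-slalom from $V$. The Laver property says that
for every function $f$ bounded by a function in $V$, there is a sequence
$\langle T_m:m<\omega\rangle\in V$ with $|T_m|\le2^m$ and $f(m)\in T_m$
for all $m$. Apply it to
\[
f(m)=x\res\max\{h(n):n<2^{m+1}\}.
\]
When $2^m\le n+1<2^{m+1}$, let $S_n$ consist of the initial segments of
length $h(n)$ of the strings in $T_m$. Then $S\in V$ captures $x$.
\end{proof}

\begin{cor}
In every extension of $L$ with the Laver property, there is a
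$\Delta^1_2$ maximal independent set whose members are all
constructible.
\end{cor}

\begin{proof}
Carry out the construction for Theorem~\ref{main}(2) in $L$, always
making the $<_L$-least choice. To choose $g_\alpha$, take the least run
of the construction in Section~\ref{build}. The recursion is $\Sigma_1$
over $L_{\omega_1}$, so $A$ has a $\Sigma^1_2$ definition that gives the
same set in the extension. By maximality, $x\notin A$ iff there is a
finite $F\subseteq A$ such that $x\notin F$ and $F\cup\{x\}$ is not
independent. This is also $\Sigma^1_2$.
\end{proof}

\section{Cicho\'n's diagram}

We include the proof of the folklore lower bounds.

\begin{proposition}\label{lower}
$\cov(\meag)\le\iT$ and $\cov(\nul)\le\iT$.
\end{proposition}

\begin{proof}
If $b\not\le_T a$, then $\{x:b\le_T x\oplus a\}$ is meager and null
(see \cite{Sacks}). Let $A$ be independent. Consider these sets for $a$
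the join of a finite $F\subseteq A$ and $b\in A\setminus F$, along with
the countable sets $\langle F\rangle$. There are at most $|A|+\aleph_0$
of them. Any real outside all of them can be added to $A$. So if $A$ is
maximal, they cover $2^\omega$.
\end{proof}

\begin{theorem}\label{cichon}
Among the ten cardinals of Cicho\'n's diagram, those that $\zfc$ proves
to be at most $\iT$ are exactly $\add(\nul)$, $\add(\meag)$,
$\cov(\nul)$ and $\cov(\meag)$. It is consistent that $\iT=\aleph_1$
while the other six are all $\aleph_2$.
\end{theorem}

\begin{proof}
The four listed cardinals are lower bounds by Proposition~\ref{lower}.
Now iterate Mathias forcing $\omega_2$ times with countable support over
a model of CH. The extension has the Laver property and satisfies
$\mathfrak b=\non(\nul)=\mathfrak c=\aleph_2$ (see \cite{BJ} and
\cite[Section 11]{Blass}). Hence $\mathfrak d$, $\non(\meag)$,
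$\cof(\meag)$ and $\cof(\nul)$ are $\aleph_2$ as well. By
Theorem~\ref{main}(2), $\iT=\aleph_1$ there.
\end{proof}

Proposition~\ref{lower} also limits how far the hypothesis of
Theorem~\ref{main}(1) can be weakened. In the Cohen model
$\non(\meag)=\aleph_1<\iT$, and in the random model
$\mathfrak d=\non(\nul)=\aleph_1<\iT$. So no other cardinal of the
diagram can replace $\cof(\nul)$, with the possible exception of
$\cof(\meag)$.

\section{A maximal directed family of extensions}\label{amalg}

Mostowski showed that two forcing extensions of a countable transitive
model need not have a common extension of the same height (see
\cite{HHKVW}). The recursion of Section~\ref{small} gives a small
directed family of extensions to which no real can be added.

\begin{cor}
Assume $\cof(\nul)=\aleph_1$, and let $M_0$ be a countable transitive
model of $\zfc$ of height $\theta$. There is a directed family $\fam$ of
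$\aleph_1$ forcing extensions of $M_0$ with the following property. For
every real $x\notin\bigcup\fam$ there is an $N\in\fam$ such that no
transitive model of $\zfc$ of height $\theta$ includes $N\cup\{x\}$.
\end{cor}

\begin{proof}
Let $h$ escape $M_0$, and fix $\aleph_1$ many $h$-slaloms that capture
all reals. Define $\fam_\alpha$ and $g_\alpha$ as in the proof of
Theorem~\ref{general}, but let $c$ code a well-ordering of type
$\theta$. Put $\fam=\bigcup_\alpha\fam_\alpha$. If $x\notin\bigcup\fam$,
then $c\le_T x\oplus g_\alpha$ for some $\alpha$. No transitive model of
$\zfc$ of height $\theta$ contains $c$, so $N=M_0[g_\alpha]$ works.
\end{proof}

\section{Proof of the Uniform Coding Theorem}\label{proofsec}

\subsection{The forcing}

An \emph{entry} is a pair $(\sigma,\tau)$ of finite binary strings. We
call $\sigma$ its \emph{address} and $\tau$ its \emph{label}. A real $x$
\emph{reads} the entry iff $\sigma\subset x$. A sequence of entries
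\emph{avoids} a set $Y$ of reals iff no member of $Y$ reads any of its
entries. If the sequence $q$ extends $p$, then $q-p$ is the part of $q$
that comes after $p$. We write $F\res\ell$ for $\{y\res\ell:y\in F\}$.

\begin{definition}
A condition in $\PP$ is a pair $(p,F)$, where $p$ is a finite sequence
of entries and $F$ is a finite set of reals. We put $(q,G)\le(p,F)$ iff
$q\supseteq p$, $G\supseteq F$ and $q-p$ avoids $F$.
\end{definition}

We identify an infinite sequence $g$ of entries with the real that codes
its graph. For a model $M$, the set
\[
\{(p,F)\in\PP^M: p\subset g\text{ and }g-p\text{ avoids }F\}
\]
is a filter. We call $g$ generic over $M$ iff this filter is. In that
case $g\notin M$, because every condition allows more than one next
entry.

The poset $\PP$ is $\sigma$-centered, so every real of $M[g]$ has a name
coded by a real of $M$. Thus $M[g]$ is again a model. If $M\subseteq M'$
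and $g$ is generic over both, then the filter for $M$ belongs to
$M'[g]$, and so $M[g]\subseteq M'[g]$.

If the labels that $x$ reads in $g$ are initial segments of $c$, and
their lengths are unbounded, then $c\le_T x\oplus g$. To find $c(m)$,
search $g$ for an entry read by $x$ whose label is longer than $m$.

\subsection{Two uses of compactness}

For a finite sequence $u$ of entries, the $k$-tuples of reals avoided by
$u$ form a clopen subset of $(2^\omega)^k$. Whether finitely many given
sets of this kind cover $(2^\omega)^k$ is a decidable question about
finite strings.

\begin{lemma}\label{cover}
Let $M$ be a model and let $D\in M$ be dense in $\PP^M$. Let $p$ be a
finite sequence of entries, and let $k\ge1$. There is a finite
$E\subseteq D$ such that for every set $Y$ of at most $k$ reals, not
necessarily in $M$, some $(q,G)\in E$ has $q\supseteq p$ and $q-p$
avoiding $Y$.
\end{lemma}

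\begin{proof}
Work in $M$. For each set $Y$ of at most $k$ reals, $(p,Y)$ has an
extension $(q,G)\in D$, and $q-p$ avoids $Y$. By compactness, finitely
many such conditions suffice for all $Y$. By the remark above, the same
finite set suffices outside $M$.
\end{proof}

\begin{lemma}\label{cone}
Let $g$ be generic over a model $M$, and let $a,b\in M$ be reals with
$b\not\le_T a$. Then $b\not\le_T a\oplus g$.
\end{lemma}

\begin{proof}
Work in $M$, and suppose $(p,F)$ forces $\Phi_e^{a\oplus\dot g}=b$. Put
$k=|F|+1$. Call a pair $(m,i)$ \emph{wide} iff for every set $Y$ of at
most $k$ reals there is a finite $q\supseteq p$ such that $q-p$ avoids
$Y$ and $\Phi_e^{a\oplus q}(m)=i$. By compactness, the set of wide pairs
is c.e.\ in $a$.

The pair $(m,1-b(m))$ is not wide, as $Y=F$ shows. The pair $(m,b(m))$
is wide: for any finite $Y$, the condition $(p,F\cup Y)$ forces the
computation on $m$ to halt with value $b(m)$, so it has an extension
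whose first coordinate already gives this computation. Therefore
$b\le_T a$, a contradiction.
\end{proof}

\subsection{Separating new restraints from old ones}

Fix $h$, $\fam$, $R$, $S$ and $c$ as in Theorem~\ref{coding}. Neither
$S$ nor $c$ need belong to a model in $\fam$. Below, a real captured by
$S$ may lie in any outer model.

A condition $(p,F)$ forbids us to write anything more that a member of
$F$ reads. We call the members of $F$ \emph{restraints}. Since
restraints keep being added, a real $x\notin R$ could be close to some
restraint at every step, and so never read a label. Clauses (c) and (d)
of the next lemma prevent this.

A \emph{task} is a triple $(M,\langle D_n:n<\omega\rangle,v)$, where
$M\in\fam$, the sequence $\langle D_n\rangle\in M$ consists of dense
subsets of $\PP^M$, and $v\in M$ is a function from $\omega\times\PP^M$
to $\omega$. There are countably many tasks.

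\begin{lemma}\label{step}
Let $(M,\langle D_n\rangle,v)$ be a task, and let $(p,F)$ be a condition
with $\emptyset\ne F\subseteq R$. Let $\tau$ be a string and let
$\ell^*<\omega$. Then there are $n$, numbers $\ell$ and $L$ with
$\ell^*\le\ell<L$, and a condition $(q,G)\in D_n$ such that:
\begin{itemize}
\item[(a)] $q=p^\frown z^\frown u$, where $z$ lists the entries
$(\sigma,\tau)$ for $\sigma\in2^\ell\setminus F\res\ell$, and no entry
of $u$ is read by a member of $F$ or by a real captured by $S$;
\item[(b)] $v(n,(q,G))<h(n)$;
\item[(c)] $y\res L\notin F\res L$ for every $y\in G\setminus F$;
\item[(d)] if $S$ captures $x$ and $x\res\ell\in F\res\ell$, then
$x\res L\in F\res L$.
\end{itemize}
\end{lemma}

\begin{proof}
By directedness, fix $M'\in\fam$ with $M\cup F\subseteq M'$. For each
$\ell$, let $z_\ell$ list in lexicographic order the entries
$(\sigma,\tau)$ with $\sigma\in2^\ell\setminus F\res\ell$.

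Let $E(n,\ell)\subseteq D_n$ be the finite set that Lemma~\ref{cover}
gives for the sequence $p^\frown z_\ell$ and for $k=|F|+n+1$. In $M$
there is a function choosing such a set for each $n$, each finite
sequence and each $k$. So we may assume that the map
$(n,\ell)\mapsto E(n,\ell)$ is in $M'$.

Let $L(n,\ell)$ be the least $L>\ell$ such that for all
$(q,G)\in E(n,\ell)$:
\begin{itemize}
\item every address in $q$ is shorter than $L$;
\item $v(n,(q,G))<L$;
\item $y\res L\notin F\res L$ for every $y\in G\setminus F$.
\end{itemize}
It exists because $E(n,\ell)$, $F$ and each $G$ are finite. Define
\[
\ell^n_0=\ell^*,\qquad \ell^n_{i+1}=L(n,\ell^n_i),\qquad
f(n)=\ell^n_{n+2}.
\]
Then $f\in M'$. Since $h$ escapes $M'$, we may fix $n$ with $f(n)<h(n)$.

For $\rho\in S_n$, let $d(\rho)$ be the largest $m\le h(n)$ such that
$\rho\res m\in F\res m$. The function $d$ takes at most $n+1$ values.
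So one of the $n+2$ disjoint intervals $[\ell^n_i,\ell^n_{i+1})$, for
$i\le n+1$, contains none of them. Call this interval $[\ell,L)$. Note
that $L=L(n,\ell)<h(n)$.

Suppose $S$ captures $x$ and $x\res\ell\in F\res\ell$. Then
$d(x\res h(n))\ge\ell$, and hence $d(x\res h(n))\ge L$. This proves (d).

The set $Y=F\cup\{\rho^\frown0^\omega:\rho\in S_n\}$ has at most
$|F|+n+1$ members. So there is a $(q,G)\in E(n,\ell)$ with
$q=p^\frown z_\ell{}^\frown u$ and $u$ avoiding $Y$. All addresses in
$u$ are shorter than $h(n)$. If a real $x$ captured by $S$ read an entry
of $u$, then so would $(x\res h(n))^\frown0^\omega$, which is in $Y$.
This proves (a). Clauses (b) and (c) follow from the definition of
$L(n,\ell)$.
\end{proof}

\subsection{Building the generic}\label{build}

\begin{proof}[Proof of Theorem~\ref{coding}]
List the tasks in an $\omega$-sequence. We define conditions
\[
(p_0,F_0)\ge(p_1,F_1)\ge\cdots
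\]
with $F_s\subseteq R$, starting from $p_0=\emptyset$ and
$F_0=\{0^\omega\}$.

At step $s$, apply Lemma~\ref{step} to the $s$th task and to
$(p_s,F_s)$, with $\tau=c\res s$ and $\ell^*=L_{s-1}$, where
$L_{-1}=0$. Call the results $n_s$, $\ell_s$, $L_s$ and $(q,G)$. Put
$p_{s+1}=q$ and $F_{s+1}=F_s\cup G$. By (a), the new condition extends
$(p_s,F_s)$. It also extends $(q,G)$. Note that
\[
\ell_0<L_0\le\ell_1<L_1\le\cdots.
\]
Let $g=\bigcup_s p_s$.

For each $M\in\fam$ and each dense $D\in M$, there is a task with
$D_n=D$ for all $n$. So $g$ is generic over $M$, and $g\notin R$. Any
two reals of $R$ lie in a common member of $\fam$, so clause 2) follows
from Lemma~\ref{cone}.

Next we prove clause 1). We have seen that $M\subseteq M'$ implies
$M[g]\subseteq M'[g]$, so the new family is directed. Let $M\in\fam$,
and let $f\in\omega^\omega\cap M[g]$ have the name $\dot f$. Let $D_n$
be the set of conditions $r$ that either force $\dot f(n)=m$ for some
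$m<\omega$, or force that there is no such $m$. Put $v(n,r)=m$ in the
first case, and $v(n,r)=0$ for all other $r$. This defines a task. If it
is the $s$th, then (b) gives $f(n_s)<h(n_s)$. Thus $h$ escapes $M[g]$.

Finally, let $x\notin R$ be captured by $S$. By (a), the only label that
$x$ can read in $p_{s+1}-p_s$ is $c\res s$, and it does so iff
$x\res\ell_s\notin F_s\res\ell_s$. To prove clause 3), we must show that
this happens for infinitely many $s$.

Suppose instead that $x\res\ell_s\in F_s\res\ell_s$ for all $s\ge s_0$.
By (d),
\begin{equation}\label{near}
x\res L_t\in F_t\res L_t\qquad\text{for all }t\ge s_0.
\end{equation}
Fix $s\ge s_0$, and take $y\in F_s$ with $y\res\ell_s=x\res\ell_s$. If
$y\notin F_{s_0}$, then $y\in F_{t+1}\setminus F_t$ for some $t$ with
$s_0\le t<s$. As $L_t\le\ell_s$, clause (c) gives
\[
x\res L_t=y\res L_t\notin F_t\res L_t,
\]
contradicting \eqref{near}. So $y\in F_{s_0}$.

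We have shown that $x\res\ell_s\in F_{s_0}\res\ell_s$ for all
$s\ge s_0$. Since $F_{s_0}$ is finite and $\ell_s\to\infty$, it follows
that $x\in F_{s_0}\subseteq R$. This is a contradiction.
\end{proof}

\section{Other sizes}

A variant of $\PP$ produces maximal independent sets of larger sizes.
We need the cone avoidance theorem of Jockusch and Soare \cite{JS}: if
no member of a finite set $E$ of reals is computable from $a$, then
every nonempty $\Pi^0_1(a)$ subset of $2^\omega$ has a member that
computes no member of $E$.

\begin{theorem}\label{sizes}
Let $\kappa\le\mathfrak c$ be regular and uncountable. There is a
c.c.c.\ extension, with the same value of $\mathfrak c$, in which
$\iT=\kappa$.
\end{theorem}

\begin{proof}
Fix a noncomputable real $c$. Given an independent set $A$ containing
$c$, let $\QQ(A)$ consist of the triples $(p,F,E)$ such that
$(p,F)\in\PP$ and $E$ is a finite set of reals disjoint from
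$F\cup\langle A\rangle$. Put $(q,F',E')\le(p,F,E)$ iff
$(q,F')\le(p,F)$, $E'\supseteq E$, and every label that a member of $E$
reads in $q-p$ is an initial segment of $c$.

Finitely many conditions are compatible if they have the same $p$ and
one clopen set separates $F$ from $E$ in all of them. So $\QQ(A)$ is
$\sigma$-centered. Let $g$ be its generic sequence of entries, which is
a new real.

Suppose $x\in E$ for a condition $(p,F,E)$ in the generic filter. Every
label that $x$ reads in $g-p$ is an initial segment of $c$. These labels
have unbounded length by density, since we may always append
$(\sigma,c\res m)$ for a long enough $\sigma\subset x$. Hence
$c\le_T x\oplus g$.

We claim that $A\cup\{g\}$ is independent. Suppose that
$a,b\in\langle A\rangle$ and that $(p,F,E)$ forces
$\Phi_e^{a\oplus\dot g}=b$. It is enough to show $b\le_T a$. Define wide
pairs as in Lemma~\ref{cone}, with $k=|F\cup E|+1$. The set $F\cup E$
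shows that $(m,1-b(m))$ is not wide. If $(m,b(m))$ were not wide, the
$k$-tuples witnessing this would form a nonempty $\Pi^0_1(a)$ class. By
cone avoidance, one such tuple $Y$ is disjoint from $E$. Then
$(p,F\cup Y,E)$ is a condition forcing that the computation on $m$ does
not halt with value $b(m)$, which is impossible. So the wide pairs give
an $a$-c.e.\ enumeration of the graph of $b$, and $b\le_T a$.

Now iterate with finite support for $\kappa$ steps, forcing at stage
$\alpha$ with $\QQ(A_\alpha)$, where
$A_\alpha=\{c\}\cup\{g_\beta:\beta<\alpha\}$ and $g_\beta$ is the generic
added at stage $\beta$. The iteration is c.c.c.\ and has a dense subset
of size $\mathfrak c$. By the claim, $A_\kappa$ is independent.

Every real $x$ of the extension has a name at some stage
$\alpha<\kappa$. Any condition can be extended, at a stage
$\beta\ge\alpha$ beyond its support, so as to force
$(\emptyset,\emptyset,\{x\})$ into the generic filter provided that
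$x\notin\langle A_\beta\rangle$. So either
$x\in\langle A_\kappa\rangle$, or $c\le_T x\oplus g_\beta$ for some
$\beta$. Thus $A_\kappa$ is maximal, and $\iT\le\kappa$.

The iteration adds Cohen reals at cofinally many stages, so
$\cov(\meag)\ge\kappa$. By Proposition~\ref{lower}, $\iT\ge\kappa$.
\end{proof}

\section{Questions}

\subsection{Upper bounds}

Our upper bound from $\cof(\nul)$ is proved only at $\aleph_1$, because
Theorem~\ref{coding} handles only countably many models at a time.

\begin{question}
Does $\cof(\meag)=\aleph_1$ imply $\iT=\aleph_1$? Is $\cof(\nul)<\iT$
consistent?
\end{question}

\subsection{Definability}

Theorem~\ref{coding} shows that one real can deal with a perfect set of
candidates for extending an independent set. It is natural to ask
whether a definable family of reals can deal with all of them.

\begin{question}
Is there a Borel maximal independent set? Does $\mathrm{ZF}+\mathrm{DC}$
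prove that a maximal independent set exists?
\end{question}

\begin{thebibliography}{99}

\bibitem{BJ}
T.~Bartoszy\'nski and H.~Judah,
\emph{Set Theory: On the Structure of the Real Line},
A K Peters, 1995.

\bibitem{Blass}
A.~Blass,
\emph{Combinatorial cardinal characteristics of the continuum},
Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{FH}
S.-D.~Friedman and D.~Hathaway,
\emph{Generic coding with help and amalgamation failure},
J. Symb. Log. 86 (2021).

\bibitem{GS}
M.~Groszek and T.~Slaman,
\emph{Independence results on the global structure of the Turing degrees},
Trans. Amer. Math. Soc. 277 (1983), 579--588.

\bibitem{HHKVW}
M.~Habi\v{c}, J.~D.~Hamkins, L.~Klausner, J.~Verner and K.~Williams,
\emph{Set-theoretic blockchains},
Arch. Math. Logic 58 (2019), 965--997.

\bibitem{JS}
C.~Jockusch and R.~Soare,
\emph{$\Pi^0_1$ classes and degrees of theories},
Trans. Amer. Math. Soc. 173 (1972), 33--56.

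\bibitem{Miller}
A.~Miller,
\emph{Some properties of measure and category},
Trans. Amer. Math. Soc. 266 (1981), 93--114.

\bibitem{Sacks}
G.~Sacks,
\emph{Degrees of Unsolvability},
Annals of Mathematics Studies 55, Princeton University Press, 1963.

\bibitem{Schilhan}
J.~Schilhan,
\emph{Tree forcing and definable maximal independent sets in hypergraphs},
J. Symb. Log. 87 (2022); arXiv:2009.06445.

\bibitem{SS}
R.~Shore and T.~Slaman,
\emph{Defining the Turing jump},
Math. Res. Lett. 6 (1999), 711--722.

\end{thebibliography}

\end{document}
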